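\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Positivity of the arithmetic Tutte polynomial]
{Positivity of the arithmetic Tutte polynomial\\ by deletion and contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Br\"and\'en and Moci that
pseudo-arithmetic matroids form the largest minor-closed class whose
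arithmetic Tutte polynomials have nonnegative coefficients. The proof is an
induction on the ground set, based on a deletion-contraction recurrence in
which the negative terms are absorbed by the multiplicity function. The same
step yields their multivariate version of Crapo's formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this note is the positivity of the \emph{arithmetic Tutte
polynomial}
\begin{equation}\label{defM}
M_\cA(x,y):=\sum_{A\subseteq E}m(A)\,(x-1)^{\rk(E)-\rk(A)}(y-1)^{|A|-\rk(A)}.
\end{equation}
Here $\cA$ is a matroid on $E$ together with a \emph{multiplicity function}
$m:2^E\to\RR$. For $m\equiv1$ this is the Tutte polynomial \cite{Cr,Tu},
whose coefficients are nonnegative by a well-known induction: removing an
element turns it into a sum of two smaller Tutte polynomials, or into $x$ or
$y$ times a single one. For general $m$ that induction stops at loops and
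coloops, where the recurrence has the factors $y-1$ and $x-1$.

Positivity has therefore been proved by other means.
\begin{itemize}
\item Moci \cite[Theorem 3.5]{Mo} treated lists of elements of a finitely
generated abelian group. He uses deletion and contraction as far as they go,
and finishes by counting lattice points in a parallelepiped.
\item D'Adderio and Moci \cite{DM} treated all arithmetic matroids, through a
combinatorial interpretation of the coefficients.
\item Br\"and\'en and Moci \cite[Theorem 4.5]{BM} identified the exact
hypothesis, an axiom (P) which defines the \emph{pseudo-arithmetic matroids}.
Their proof cuts $2^E$ into intervals according to basis activities
\cite{Cr}, and expands the contribution of each interval by
inclusion--exclusion.
\item Backman and Lenz \cite[Corollary 2]{BL} reproved positivity under (P).
They establish a convolution formula, apply it twice, and use the positivity
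of the ordinary Tutte polynomial. This leaves the inequality
$M_\cA(0,0)\ge0$, which they derive from the same partition of $2^E$; they
also note that it can be obtained by induction.
\end{itemize}

We show that the classical induction goes through after one change. At a loop
or a coloop the deletion and the contraction have the same underlying matroid,
so their multiplicity functions can be subtracted. This removes the minus
signs from the recurrence (Lemma \ref{rec}), and the difference again
satisfies (P) (Lemma \ref{inherit}). The theorem of Br\"and\'en and Moci
follows at once, in its full generality (Theorem \ref{main}). The argument
needs no bases or activities, no expansion over intervals and no convolution
formula, and it does not assume the case $m\equiv1$.

Following the recurrence down to the empty set, we also recover the
multivariate Crapo formula of \cite[Theorem 4.6]{BM} (Theorem \ref{crapo}).
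The results of \cite{BM} that are specific to representable arithmetic
matroids are not discussed here.

\section{Pseudo-arithmetic matroids}\label{defs}

Let $\MM$ be a matroid on a finite set $E$, with rank function $\rk$; see
\cite{Ox} for background. We write $A+e$ for $A\cup\{e\}$ and $A-e$ for
$A\setminus\{e\}$. A \emph{weighted matroid} is a pair $\cA=(\MM,m)$, where
$m:2^E\to\RR$ is any function. When $\MM$ is fixed, the polynomial
\eqref{defM} is linear in $m$.

The next definitions come from \cite[Section 2]{BM}. An interval
$[R,S]=\{A:R\subseteq A\subseteq S\}$ of $2^E$ is a \emph{molecule} if
$S\setminus R$ splits into two disjoint sets $F$ and $T$ with
\[
\rk(A)=\rk(R)+|A\cap F|\qquad\text{for all }A\in[R,S].
\]
This condition determines $F$ and $T$, and we put
\begin{equation}\label{defrho}
\rho(R,S):=(-1)^{|T|}\sum_{A\in[R,S]}(-1)^{|S|-|A|}m(A).
\end{equation}
The weighted matroid $\cA$ is \emph{pseudo-arithmetic} if
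\begin{itemize}
\item[(P)] $\rho(R,S)\ge0$ for every molecule $[R,S]$.
\end{itemize}
Arithmetic matroids are the pseudo-arithmetic matroids whose multiplicities
are natural numbers subject to further divisibility and multiplicativity
axioms. Those axioms play no role in our proofs.

\section{Deletion and contraction}\label{delcon}

Fix $e\in E$, and for $A\subseteq E-e$ let
\[
m_1(A):=m(A),\qquad m_2(A):=m(A+e).
\]
The \emph{deletion} of $e$ is $\cA_1:=(\MM\backslash e,m_1)$ and the
\emph{contraction} of $e$ is $\cA_2:=(\MM/e,m_2)$. Their rank functions are
$\rk(A)$ and $\rk(A+e)-\rk(\{e\})$. So a molecule $[R,S]$ of $\cA_1$ is a
molecule of $\cA$, and a molecule $[R,S]$ of $\cA_2$ gives the molecule
$[R+e,S+e]$ of $\cA$. In both cases $F$, $T$ and the value of $\rho$ are
unchanged. In particular, deletion and contraction preserve (P).

Set
\[
a:=\rk(E)-\rk(E-e),\qquad b:=1-\rk(\{e\}).
\]
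The pair $(a,b)$ is $(1,0)$ if $e$ is a \emph{coloop}, $(0,1)$ if $e$ is a
\emph{loop}, and $(0,0)$ otherwise, in which case $e$ is \emph{proper}. Adding
a loop to a subset of $E-e$ never changes its rank, and adding a coloop always
raises it by one. Hence $\MM\backslash e=\MM/e$ in these two cases.

We replace $\cA_1$ and $\cA_2$ by
\[
\cA':=(\MM\backslash e,\ m_1-b\,m_2),\qquad
\cA'':=(\MM/e,\ m_2-a\,m_1).
\]

\begin{lemma}\label{rec}
For every weighted matroid $\cA$ and every $e\in E$,
\[
M_\cA=x^a\,M_{\cA'}+y^b\,M_{\cA''}.
\]
\end{lemma}

\begin{proof}
Separating the sets in \eqref{defM} that avoid $e$ from those that contain it
gives the usual recurrence (cf.\ \cite[Section 3]{DM})
\[
M_\cA=(x-1)^a\,M_{\cA_1}+(y-1)^b\,M_{\cA_2}.
\]
For proper $e$ this is the claim. For a coloop the right side is
$xM_{\cA_1}+(M_{\cA_2}-M_{\cA_1})$, and for a loop it is
$(M_{\cA_1}-M_{\cA_2})+yM_{\cA_2}$. Since $\MM\backslash e=\MM/e$, linearity
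in the multiplicity identifies these two differences with $M_{\cA''}$ and
$M_{\cA'}$, respectively.
\end{proof}

Write $\rho'$ and $\rho''$ for the numbers \eqref{defrho} of $\cA'$ and
$\cA''$.

\begin{lemma}\label{inherit}
For a molecule $[R,S]$ of $\cA'$, respectively of $\cA''$, we have
\begin{align*}
\rho'(R,S)&=
\begin{cases}
\rho(R,S+e)&\text{if $e$ is a loop,}\\
\rho(R,S)&\text{otherwise,}
\end{cases}\\
\rho''(R,S)&=
\begin{cases}
\rho(R,S+e)&\text{if $e$ is a coloop,}\\
\rho(R+e,S+e)&\text{otherwise,}
\end{cases}
\end{align*}
and the intervals on the right are molecules of $\cA$. Thus if $\cA$ is
pseudo-arithmetic, so are $\cA'$ and $\cA''$.
\end{lemma}

\begin{proof}
The cases marked ``otherwise'' concern $\cA_1$ and $\cA_2$, and were noted
above. If $e$ is a loop or a coloop, then $[R,S+e]$ is a molecule of $\cA$,
with $e$ added to $T$ or to $F$, respectively. Pairing $A$ with $A+e$ in
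\eqref{defrho} gives
\[
\rho(R,S+e)=(-1)^{|T|+b}\sum_{A\in[R,S]}(-1)^{|S|-|A|}
\bigl(m_2(A)-m_1(A)\bigr).
\]
This is $\rho'(R,S)$ for a loop ($b=1$) and $\rho''(R,S)$ for a coloop
($b=0$).
\end{proof}

Lemma \ref{inherit} is an analogue of the classical fact that the negated
difference sequence of a completely monotone sequence is completely monotone.

\section{Positivity of the coefficients}\label{pos}

\begin{theorem}[Br\"and\'en--Moci]\label{main}
If $\cA$ is a pseudo-arithmetic matroid, then $M_\cA(x,y)$ has nonnegative
coefficients. Moreover, pseudo-arithmetic matroids form the largest class of
weighted matroids that has this property and is closed under deletion and
contraction.
\end{theorem}

\begin{proof}
We use induction on $|E|$. If $E=\emptyset$, then
$M_\cA=m(\emptyset)=\rho(\emptyset,\emptyset)\ge0$. Otherwise take any
$e\in E$. By Lemma \ref{inherit}, $\cA'$ and $\cA''$ are pseudo-arithmetic, so
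$M_{\cA'}$ and $M_{\cA''}$ have nonnegative coefficients. By Lemma \ref{rec},
so does $M_\cA$.

We have seen that deletion and contraction preserve (P). For maximality we
argue as in \cite{BM}. Let $\cA$ belong to a class as in the statement, and
let $[R,S]$ be a molecule of $\cA$. Contracting $R$ and deleting
$E\setminus S$ gives a member of the class whose polynomial is
\[
\sum_{A\in[R,S]}m(A)\,(x-1)^{|F\setminus A|}(y-1)^{|A\cap T|}.
\]
Since $|S|-|A|=|F\setminus A|+|T|-|A\cap T|$, its constant coefficient is
$\rho(R,S)$. Hence $\rho(R,S)\ge0$, and $\cA$ is pseudo-arithmetic.
\end{proof}

\begin{remark}
Let $m\equiv1$. The multiplicity function of $\cA'$ vanishes when $e$ is a
loop, and that of $\cA''$ vanishes when $e$ is a coloop. Lemma \ref{rec} is
then Tutte's recurrence, and the first paragraph of the proof is the usual
argument for matroids.
\end{remark}

The induction has to be carried out among pseudo-arithmetic matroids, even if
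one only wants the result for arithmetic ones.

\begin{example}
The vectors $(1,1)$ and $(1,-1)$ in $\ZZ^2$ define an arithmetic matroid on
two coloops $e,f$, with $m(\{e,f\})=2$ and all other multiplicities equal to
$1$. The multiplicities of $\emptyset$ and $\{f\}$ are $1,1$ in $\cA'$, and
$0,1$ in $\cA''$. Lemma \ref{rec} reads $M_\cA=x\cdot x+1$. Here $\cA''$
satisfies (P), but it is not arithmetic, because $0$ does not divide $1$.
\end{example}

\section{The multivariate Crapo formula}\label{multi}

This section is not needed for Theorem \ref{main}. Its purpose is to show that
the induction also gives the explicit expansion of \cite{BM}. Let
$\vv=(v_f)_{f\in E}$ and
\[
W_\cA(q,\vv):=\sum_{A\subseteq E}m(A)\,q^{\rk(E)-\rk(A)}\prod_{f\in A}v_f .
\]
This is $q^{\rk(E)}$ times the \emph{multivariate arithmetic Tutte polynomial}
$Z_\cA(q,\vv)$ of \cite{BM}. Splitting the sum at $e$ gives
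$W_\cA=q^aW_{\cA_1}+v_eW_{\cA_2}$. As in Lemma \ref{rec}, linearity turns this
into
\begin{equation}\label{recW}
W_\cA=(q+v_e)^a\,W_{\cA'}+(v_e+b)\,W_{\cA''}.
\end{equation}

Order $E$ totally. An element $f$ is \emph{active} for a basis $B$ if there is
no $g<f$ for which the symmetric difference $B\sd\{f,g\}$ is a basis. The
active elements inside and outside $B$ form the usual sets $I(B)$ and $E(B)$
of internally and externally active elements. A \emph{marked basis} is a pair
$(B,C)$, where $B$ is a basis and $C\subseteq I(B)\cup E(B)$. To it we attach
an interval and a weight:
\begin{align*}
J(B,C)&:=\bigl[(B\cup C)\setminus I(B),\ (B\setminus C)\cup E(B)\bigr],\\
w(B,C)&:=\prod_{f\in B\setminus C}v_f\prod_{f\in B\cap C}(q+v_f)
\prod_{f\in C\setminus B}(1+v_f).
\end{align*}

\begin{theorem}[Br\"and\'en--Moci]\label{crapo}
For every weighted matroid $\cA$, the intervals $J(B,C)$ are molecules, and
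\[
W_\cA(q,\vv)=\sum_{(B,C)}\rho\bigl(J(B,C)\bigr)\,w(B,C),
\]
where the sum runs over all marked bases. In particular,
\[
M_\cA(x,y)=\sum_{(B,C)}\rho\bigl(J(B,C)\bigr)\,
x^{|B\cap C|}\,y^{|C\setminus B|}.
\]
\end{theorem}

\begin{proof}
The case $E=\emptyset$ is clear. Otherwise let $e$ be the largest element of
$E$, and let $B$ be a basis. By basis exchange, $e$ is active for $B$ exactly
when it is a loop or a coloop. The exchanges that decide the activity of an
element $f<e$ do not involve $e$. So $f$ is active for $B$ if and only if it
is active for the basis $B-e$ of $\MM\backslash e$ (when $e\notin B$) or of
$\MM/e$ (when $e\in B$).

Recall that these two matroids coincide unless $e$ is proper. It follows that
$(B,C)\mapsto(B-e,C-e)$ maps the marked bases with $e\notin B\sd C$
bijectively onto those of $\cA'$, and the marked bases with $e\in B\sd C$
bijectively onto those of $\cA''$. Let $[R,S]$ and $w_0$ be the interval and
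the weight of the image. The definitions give the following table.
\[
\begin{array}{l|c|c|c}
\text{element }e&\text{image in}&J(B,C)&w(B,C)/w_0\\ \hline
\text{proper, }e\notin B&\cA'&[R,S]&1\\
\text{loop, }e\notin C&\cA'&[R,S+e]&1\\
\text{coloop, }e\in C&\cA'&[R,S]&q+v_e\\ \hline
\text{proper, }e\in B&\cA''&[R+e,S+e]&v_e\\
\text{loop, }e\in C&\cA''&[R+e,S+e]&1+v_e\\
\text{coloop, }e\notin C&\cA''&[R,S+e]&v_e
\end{array}
\]
By induction $[R,S]$ is a molecule. By Lemma \ref{inherit}, so is $J(B,C)$,
and $\rho(J(B,C))$ equals $\rho'(R,S)$ in the first three rows and
$\rho''(R,S)$ in the last three. The last column lists the coefficients in
\eqref{recW}. Thus the first formula follows from the same formula for $\cA'$
and $\cA''$.

For the second, substitute $q=(x-1)(y-1)$ and $v_f=y-1$ for all $f$, and
divide by $(y-1)^{\rk(E)}$.
\end{proof}

If $\cA$ is pseudo-arithmetic and $m$ takes integer values, then each
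$\rho(J(B,C))$ is a nonnegative integer. Listing each marked basis that many
times gives the formulation in \cite[Theorem 4.6]{BM}.

\end{document}
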